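\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\res}[1]{{\downarrow}_{#1}}
\newcommand{\ind}[1]{{\uparrow}^{#1}}

\title{On an explicit perfect isometry for principal $p$-blocks
with cyclic $p$-hyperfocal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horimoto and Watanabe showed that a principal $p$-block with a cyclic
hyperfocal subgroup is perfectly isometric to its Brauer correspondent.
We give a short proof, in which the isometry is defined by one formula
and Brou\'e's conditions are reduced to one congruence.
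\end{abstract}

\section{Introduction and preliminaries}

Fix a prime $p$, a finite group $G$ and a Sylow $p$-subgroup $P$ of $G$, and put
\[ \tG=O^p(G),\qquad \tP=P\cap\tG . \]
By Puig \cite{Puig}, $\tP$ is the $p$-hyperfocal subgroup of $G$, that is, it
is generated by the groups $[T,O^p(N_G(T))]$ with $T\le P$. Write $b(H)$ for
the principal $p$-block of a finite group $H$. When $\tP$ is abelian,
Rouquier's conjecture (\cite{Rouquier}, A.2) predicts a derived equivalence
between $b(G)$ and $b(N_G(\tP))$. Our purpose is to give a new proof of the
following result in this direction.

\begin{theorem}[Horimoto and Watanabe \cite{HW}]
Suppose that $\tP$ is cyclic. Then any two of the blocks $b(G)$,
$b(N_G(\tP))$, $b(N_G(P))$ are perfectly isometric.
\end{theorem}

The proof in \cite{HW} lists the irreducible characters of $b(G)$, computes
the generalized decomposition matrices in suitable basic sets, and applies a
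criterion for perfectness in terms of these matrices. For arbitrary blocks
with a cyclic hyperfocal subgroup, Watanabe \cite{Watanabe} determined the
fusion and the numbers of characters. Hu, Zhang and Zhou \cite{HZZ} described
the hyperfocal subalgebra of such a block up to Rickard equivalence; their
introduction also reports an isotypy, due to Hu and Zhou, for the case where
the defect group is abelian modulo the hyperfocal subgroup.

Here we construct only the extensions to $G$ of the non-exceptional characters
of $b(\tG)$ (Proposition 1 in \S2). They give a formula for the isometry
(Theorem 2 in \S3), and its perfectness comes down to a congruence for their
values (Proposition 2 in \S3). No list of the characters of $b(G)$, no
decomposition or Cartan matrix, and no choice of basic sets is needed. The
theory of cyclic blocks is applied once, to $\tG$.

Several ideas are taken from earlier work. Lemmas 1 and 2 are essentially
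contained in \cite{Watanabe} and \cite{HW}; we prove them directly.
Proposition 1 corresponds to Propositions 3 and 6 of \cite{HW}, and from there
we take the use of the Brou\'e--Puig construction to find the extensions and
the reduction to cyclic $G/\tG$. The long computations in those two
propositions are replaced by Lemma 3, which is an isometry of the kind studied
by Dade \cite{Dade64} and Reynolds \cite{Reynolds}. Extending such a partial
isometry is the method of exceptional characters, which Puig and Usami
\cite{PU} used to construct perfect isometries.

\medskip
Let $\OO$ be the localization of the ring of algebraic integers at a maximal
ideal containing $p$. Divisibility always refers to $\OO$. We write $g_p$ for
the $p$-part of $g$, and $H_{p'}$ for the set of $p$-regular elements of $H$.
The space of complex class functions on $H$ is $\CF(H)$, and $\CF(b)$ is the
subspace spanned by $\Irr(b)$ for a block $b$. Restriction and induction are
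denoted by $\downarrow$ and $\uparrow$. The norm of $f\in\CF(H)$ means
$(f,f)$, and $f^0$ is the function equal to $f$ on $H_{p'}$ and to $0$
elsewhere.

Let $b$ and $b'$ be blocks of $G$ and $H$. A bijective isometry
$I:\ZZ\Irr(b')\to\ZZ\Irr(b)$ is \emph{perfect} (Brou\'e \cite{Broue}) if
\[ \mu(g,x)=\sum_{\psi\in\Irr(b')}I(\psi)(g)\,\overline{\psi(x)}
   \qquad(g\in G,\ x\in H) \]
is divisible by $|C_G(g)|$ and by $|C_H(x)|$, and is zero whenever exactly one
of $g,x$ is $p$-regular. Inverses and composites of perfect isometries are
perfect. If $O$ is a normal $p'$-subgroup of $H$, then $b(H/O)$ and $b(H)$
have isomorphic block algebras, and inflation is a perfect isometry between
them.

We use four classical facts about a finite group $H$ with a Sylow
$p$-subgroup $D$.

\begin{itemize}
\item[(F1)] Let $u$ be a $p$-element of $H$ and $\chi\in\OO\Irr(b(H))$. There
is $\psi\in\OO\Irr(b(C_H(u)))$ with $\chi(u\rho)=\psi(\rho)$ for all
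$\rho\in C_H(u)_{p'}$. If $C_H(u)$ is $p$-nilpotent, then
$\chi(u\rho)=\chi(u)$ for all such $\rho$. (These follow from Brauer's second
and third main theorems, since the Brauer characters of a block are integral
combinations of its ordinary characters on $p$-regular elements. See
\cite{Navarro}, Chapters 3, 5 and 6.)

\item[(F2)] (Brou\'e and Puig \cite{BP}.) Let $\eta\in\ZZ\Irr(D)$ take equal
values on $H$-conjugate elements. The function $h\mapsto\eta(u)$, where
$u\in D$ is conjugate to $h_p$, lies in $\ZZ\Irr(b(H))$.

\item[(F3)] (\cite{Navarro}, Theorem 3.19.) The blocks of $H$ are the connected
components of the graph on $\Irr(H)$ in which $\chi$ and $\chi'$ are joined
when $(\chi^0,\chi')\ne0$.

\item[(F4)] (Dade \cite{Dade66}; see also \cite{Dornhoff}, Theorem 68.1.) If
$p$ is odd and $D\neq1$ is cyclic, then $b(H)$ contains $|N_H(D):C_H(D)|$
irreducible characters, the non-exceptional ones, each of which is constant on
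$D\setminus\{1\}$ with value $1$ or $-1$.
\end{itemize}

From now on, until the proof of Theorem 1, we assume that $\tP$ is cyclic and
non-trivial. Let $Z$ be its subgroup of order $p$. Then $Z\le Z(P)$ and
$N_G(P)\le N_G(\tP)\le N_G(Z)$. We note that
\begin{equation}\label{burnside}
\text{if $Z\le H\le G$ and $N_H(Z)=C_H(Z)$, then $H$ is $p$-nilpotent.}
\end{equation}
Indeed, a Sylow $p$-subgroup of $H\cap\tG$ containing $Z$ is cyclic, so a
$p'$-automorphism of it which is trivial on $Z$ is the identity. By Burnside's
transfer theorem $H\cap\tG$ is $p$-nilpotent, and $H/(H\cap\tG)$ is a
$p$-group.

In particular $C_G(Z)=K\rtimes P$ with $K=O_{p'}(C_G(Z))\le\tG$. Put
\[ L=N_G(Z)/K \]
and identify $P$ with its image in $L$. Then $L=P\rtimes E$, where
$E\cong N_G(Z)/C_G(Z)$ acts faithfully on $Z$. So $E$ is cyclic and $e=|E|$
divides $p-1$. As $\tP\neq1$, the group $G$ is not $p$-nilpotent, and
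(\ref{burnside}) gives $e>1$. Thus $p$ is odd. Since $C_L(P)\le P$, the
principal block is the only block of $L$. Set $R=C_P(E)$ and $\tL=\tP E$.

\begin{lem}
\begin{itemize}
\item[\rm(i)] $L=\tP\rtimes(R\times E)$ and $G=\tG\rtimes R$. For
$1\ne t\in E$ we have $C_{\tP}(t)=1$ and $C_L(t)=R\times E$.
\item[\rm(ii)] Both $N_G(P)$ and $N_G(\tP)$ map onto $L$, and
$|N_{\tG}(\tP):C_{\tG}(\tP)|=e$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The image of $N_{\tG}(Z)$ in $L$ is normal, has $p$-power index and meets
$P$ in $\tP$. So it equals $\tL$, and $[P,E]\le\tP$. By coprime action
$P=\tP R$. For $1\neq t\in E$ the group $C_{\tP}(t)$ does not contain $Z$, so
it is trivial. Hence $\tP\cap R=1$ and $C_P(t)=R$, and (i) follows.

(ii) The Frattini argument gives $N_G(Z)=C_G(Z)N_G(P)=KN_G(P)$. This proves the
first assertion. As $K\le\tG$, it follows that $N_{\tG}(\tP)$ maps onto $\tL$,
which induces exactly $e$ automorphisms of $\tP$.
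\end{proof}

Let $A$ be the set of elements of $P$ which are not $P$-conjugate to an element
of $R$. It is a union of classes of $L$ and contains $\tP\setminus\{1\}$.
Since $P=R\tP$ and $\tP$ is abelian,
\begin{equation}\label{coset}
\tP r\setminus A=r^{\tP}=[\tP,r]\,r\qquad(r\in R).
\end{equation}

\begin{lem}
\begin{itemize}
\item[\rm(i)] Every element of $L\setminus A$ is conjugate to an element of
$R\times E$.
\item[\rm(ii)] Elements of $P$ are $G$-conjugate if and only if they are
$L$-conjugate.
\item[\rm(iii)] For $u\in P$, $C_P(u)$ is a Sylow $p$-subgroup of $C_G(u)$.
\item[\rm(iv)] For $u\in A$, we have $C_L(u)=C_P(u)$, and $C_G(u)$ is
$p$-nilpotent.
\end{itemize}
\end{lem}

\begin{proof}
A non-trivial $p'$-element of $L$ is $P$-conjugate to some $1\neq t\in E$, and
$C_L(t)=R\times E$. This gives (i) and the first part of (iv).

(ii) Suppose that $u$ and $v=u^g$ lie in $P$. Then $Z$ and $Z^g$ are subgroups
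of order $p$ of $C_{\tG}(v)$, whose Sylow $p$-subgroups are cyclic. So
$Z^{gc}=Z$ for some $c\in C_{\tG}(v)$. Now $gc\in N_G(Z)$ and $u^{gc}=v$. The
converse follows from Lemma 1 (ii).

(iii) The assertion holds for some $G$-conjugate $v\in P$ of $u$, and
$|C_P(u)|=|C_P(v)|$ by (ii).

(iv) An element of $C_G(u)\cap N_G(Z)$ maps into $C_L(u)\le P$, so it
centralizes $Z$. Apply (\ref{burnside}) to $C_G(u)$.
\end{proof}

\section{Irreducible characters in $b(G)$}

Class functions on $R$ are regarded as class functions on $G$ and on $L$, by
Lemma 1 (i). We also regard $\Irr(E)=\{\zeta_1,\dots,\zeta_e\}$ as a set of
characters of $L$. For $f\in\CF(L)$, Lemma 2 (ii) allows us to define
\[ f^*(g)=f(u)\qquad(g\in G,\ u\in P \text{ conjugate to } g_p). \]
By (F2), the linear map $f\mapsto f^*$ sends $\ZZ\Irr(L)$ into
$\ZZ\Irr(b(G))$, and hence $\CF(L)$ into $\CF(b(G))$. Note that
$(f\lambda)^*=f^*\lambda$ for $\lambda\in\CF(R)$.

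\begin{lem}
Suppose that $f\in\CF(L)$ vanishes outside $A$. For $h\in\CF(b(G))$,
\[ (f^*,h)=\frac1{|L|}\sum_{u\in A}f(u)\overline{h(u)}. \]
In particular $(f^*,f'^*)=(f,f')$ for all $f'\in\CF(L)$.
\end{lem}

\begin{proof}
Let $u\in A$. By Lemma 2 (iv) and (F1), both $f^*$ and $h$ are constant on the
$p$-section of $u$ in $G$. By Lemma 2 (iii) and (iv), this section has
\[ |G:C_G(u)|\,|C_G(u)_{p'}|=|G|/|C_P(u)|=|G|/|C_L(u)| \]
elements. Now sum over representatives $u$ of the $L$-classes in $A$, using
Lemma 2 (ii).
\end{proof}

For $R_1\le R$, the group $G_1=\tG R_1$ satisfies our assumption with the same
$\tG$, $\tP$, $K$ and $E$. The roles of $R$, $P$, $L$ and $A$ are taken by
$R_1$, $P_1=\tP R_1$, $L_1=P_1E$ and, by (\ref{coset}), $A\cap P_1$. Moreover
$(f\res{L_1})^*=f^*\res{G_1}$. Thus everything we prove for $G$ applies to
$G_1$, and in particular to $\tG$.

\begin{prop}
There are $\chi_1,\dots,\chi_e\in\pm\Irr(b(G))$ whose restrictions to $\tG$
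are orthonormal, such that $\chi_i(g)=1$ whenever $g_p$ is conjugate to an
element of $A$.
\end{prop}

\begin{proof}
By (F4) and Lemma 1 (ii), there are orthonormal
$\tilde\chi_1,\dots,\tilde\chi_e\in\pm\Irr(b(\tG))$ which are equal to $1$ on
$\tP\setminus\{1\}$. Let $\mathcal M$ be the set of non-trivial linear
characters of $P$ which are trivial on $R$. It is not empty, because $R$ lies
in a maximal subgroup of $P$. For $\nu\in\mathcal M$ put
\[ \alpha_\nu=(1_P-\nu)\ind{L}=\zeta_1+\dots+\zeta_e-\nu\ind{L},\qquad
   \theta_\nu=\alpha_\nu^*\in\ZZ\Irr(b(G)). \]
The function $\alpha_\nu$ vanishes outside $A$, and
$\alpha_\nu(u)=\sum_{t\in E}(1-\nu(u^t))$ for $u\in P$. So Lemma 3 gives
\begin{equation}\label{recip}
(\theta_\nu\lambda,h)=\big((1_P-\nu)\lambda,\ h\res{P}\big)
\qquad(\lambda\in\CF(R),\ h\in\CF(b(G))).
\end{equation}
A member of $\mathcal M$ is determined by its restriction to $\tP$, and $E$
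acts freely on the non-trivial characters of $\tP$. Hence $\nu\ind L$ and its
restriction to $\tL$ are irreducible of degree $e>1$, and each of them
determines the $E$-orbit of $\nu$. Lemma 3, applied to $G$ and to $\tG$, now
gives
\begin{equation}\label{gram}
(\theta_\nu,\theta_{\nu'})=(\theta_\nu\res{\tG},\theta_{\nu'}\res{\tG})=
\begin{cases} e+1&\text{if $\nu$ and $\nu'$ are $E$-conjugate,}\\
              e&\text{otherwise.}\end{cases}
\end{equation}

(Construction of $\chi_i$.) By (\ref{recip}) for $\tG$, the inner product of
$\theta_\nu\res{\tG}$ with each $\tilde\chi_i$, and also with $1_{\tG}$, is
$1$. Since its norm is $e+1$,
\[ \theta_\nu\res{\tG}=\tilde\chi_1+\dots+\tilde\chi_e+\tilde\xi_\nu \]
for some $\tilde\xi_\nu\in\pm\Irr(\tG)$ orthogonal to all $\tilde\chi_i$. The
$p$-group $G/\tG$ permutes these $e+1\le p$ irreducible constituents and fixes
one of them, namely $1_{\tG}$. So it fixes all of them, and no irreducible
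character of $G$ lies over two of them. Each of them lies under some
constituent of $\theta_\nu$, and $\theta_\nu$ has norm $e+1$. Therefore
\begin{equation}\label{theta}
\theta_\nu=\chi_{1,\nu}+\dots+\chi_{e,\nu}+\xi_\nu ,
\end{equation}
where the terms lie in $\pm\Irr(b(G))$ and restrict to
$\tilde\chi_1,\dots,\tilde\chi_e,\tilde\xi_\nu$ respectively.

If $\nu$ and $\nu'$ are $E$-conjugate, then $\theta_\nu=\theta_{\nu'}$. If
not, (\ref{gram}) for $\tG$ gives $(\tilde\xi_\nu,\tilde\xi_{\nu'})=0$, and
then (\ref{gram}) for $G$ reads $\sum_i(\chi_{i,\nu},\chi_{i,\nu'})=e$. Thus
$\chi_i=\chi_{i,\nu}$ does not depend on $\nu$.

(Values of $\chi_i$.) By (F1) and Lemma 2 (iv), it is enough to show that
$\chi_i(u)=1$ for $u\in A$. Let $u\in\tP r$ with $r\in R$. Restricting
(\ref{theta}) to $G_1=\tG\langle r\rangle$ shows that the above construction
for $G_1$ yields $\chi_i\res{G_1}$. So we may assume that
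$R=\langle r\rangle$.

For $\lambda\in\Irr(R)$, equation (\ref{theta}) and Gallagher's theorem
(\cite{Isaacs}, Corollary 6.17) give
\[ (\theta_\nu\lambda,\chi_i)=(\chi_i\lambda,\chi_i)=(\lambda,1_R)
   =\big((1_P-\nu)\lambda,1_P\big). \]
By (\ref{recip}), $\chi_i\res P-1_P$ is therefore orthogonal to every
$(1_P-\nu)\lambda$. As $R$ is abelian, the characteristic function of $\tP r$
is a linear combination of the $\lambda$. Putting $\phi(y)=\chi_i(yr)-1$ for
$y\in\tP$, we obtain
\[ \sum_{y\in\tP}\phi(y)\overline{\nu(y)}=\sum_{y\in\tP}\phi(y)
   \qquad(\nu\in\mathcal M). \]
Since $(yr)^{\tP}=[\tP,r]\,yr$, we may view $\phi$ as a function on
$\tP/[\tP,r]$. Every non-trivial irreducible character of this group comes
from $\mathcal M$. So all Fourier coefficients of $\phi$ are equal, and $\phi$
vanishes outside $[\tP,r]$. By (\ref{coset}), $ur^{-1}\notin[\tP,r]$. Hence
$\chi_i(u)=1$.
\end{proof}

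\section{A congruence and a proof of Theorem 1}

We fix $\chi_1,\dots,\chi_e$ as in Proposition 1.

\begin{prop}
For all $g\in G$ and all $i$, $\chi_i(g)-1$ is divisible by $|C_{\tG}(g)|$.
\end{prop}

\begin{proof}
Let $H$ be a finite group, let $y\in H$ normalize a subgroup $S$, and let
$\psi\in\OO\Irr(H)$. Then
\begin{equation}\label{average}
\sum_{s\in S}\psi(sy)\in|S|\OO .
\end{equation}
Indeed, when $\psi$ is the character of a module, the sum is $|S|$ times the
trace of $y$ on the $S$-fixed points.

By Proposition 1 we may assume that $g=r\rho$ with $r\in R$ and
$\rho\in C_G(r)_{p'}$. Let $S$ be a Sylow $p$-subgroup of $C_{\tG}(g)$. We show
that $|S|$ divides both $\chi_i(r)-1$ and $\chi_i(g)-\chi_i(r)$.

By (\ref{coset}), Proposition 1 and (\ref{average}),
\[ |\tP:C_{\tP}(r)|\,(\chi_i(r)-1)=\sum_{y\in\tP}(\chi_i(yr)-1)\in|\tP|\OO. \]
So $|C_{\tP}(r)|$ divides $\chi_i(r)-1$. By Lemma 2 (iii), $C_{\tP}(r)$ is a
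Sylow $p$-subgroup of $C_{\tG}(r)$, so its order is divisible by $|S|$.

Next put $C=C_G(r)$. By (F1) there is $\psi\in\OO\Irr(b(C))$ with
$\psi(\tau)=\chi_i(r\tau)$ for all $\tau\in C_{p'}$. An element
$1\ne s\in S$ is conjugate to an element of $\tP\setminus\{1\}\subseteq A$.
Hence $C_C(s)\le C_G(s)$ is $p$-nilpotent, and (F1) for $C$ gives
$\psi(s\rho)=\psi(s)$. Therefore, by (\ref{average}),
\[ \chi_i(g)-\chi_i(r)=\psi(\rho)-\psi(1)
   =\sum_{s\in S}\psi(s\rho)-\sum_{s\in S}\psi(s)\in|S|\OO. \qedhere \]
\end{proof}

For $f\in\CF(L)$, define $f_1,\dots,f_e\in\CF(R)$ by
$f\res{R\times E}=\sum_if_i\zeta_i$, that is,
\[ f_i(r)=\frac1e\sum_{t\in E}f(rt)\overline{\zeta_i(t)}\qquad(r\in R). \]

\begin{theorem}
The linear map $I:\CF(L)\to\CF(G)$ given by
\[ I(f)=f^*+\sum_{i=1}^e f_i\,(\chi_i-1_G) \]
induces a perfect isometry from $b(L)$ to $b(G)$.
\end{theorem}

\begin{proof}
Let $g\in G$, and let $g_p$ be conjugate to $u\in A\cup R$. Since
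$\sum_if_i(r)=f(r)$ for $r\in R$, Proposition 1 gives
\begin{equation}\label{values}
I(f)(g)=\begin{cases} f(u)&\text{if } u\in A,\\[2pt]
        \sum_i f_i(u)\chi_i(g)&\text{if } u\in R.\end{cases}
\end{equation}
We read off two properties.
\begin{itemize}
\item[(a)] $I(f)(g)$ depends only on the values of $f$ on the $p$-section of
$u$ in $L$.
\item[(b)] If $f$ has values in $\OO$, then so has $I(f)$, because $e$ is a
unit of $\OO$.
\end{itemize}

(Isometry.) For $\lambda\in\Irr(R)$ we have $I(\lambda\zeta_i)=\lambda\chi_i$.
By Gallagher's theorem these are orthonormal elements of $\pm\Irr(G)$. They
belong to $b(G)$, since $(\lambda\chi_i)^0=\lambda(1)\chi_i^0$. If $f$ vanishes
outside $A$, then $I(f)=f^*$. For any $f\in\CF(L)$, the function
$f-\sum_if_i\zeta_i$ vanishes on $R\times E$, and hence outside $A$ by
Lemma 2 (i). So $\ZZ\Irr(L)$ is spanned by the $\lambda\zeta_i$ and the
generalized characters which vanish outside $A$. It follows that $I$ maps
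$\ZZ\Irr(L)$ into $\ZZ\Irr(b(G))$.

If $f$ vanishes outside $A$ and $f'\in\CF(L)$ is arbitrary, then
$(I(f),I(f'))=(f,f')$ by Lemma 3, because $I(f')$ and $f'$ agree on $A$.
Together with the orthonormality of the $\lambda\chi_i$, this shows that $I$ is
an isometry. In particular it maps $\Irr(L)$ into $\pm\Irr(b(G))$.

(Surjectivity.) By (a), $I(\psi)^0=I(\psi^0)$ for $\psi\in\Irr(L)$. An
irreducible character of $G$ outside the image of $I$ is orthogonal to that
image, hence to every $I(\psi)^0$. By (F3), the image contains all of
$\Irr(b(G))$.

(Separation and integrality.) For $x\in L$, put
$\delta_x=\sum_{\psi\in\Irr(L)}\overline{\psi(x)}\psi$. This function is
$|C_L(x)|$ on the class of $x$ and $0$ elsewhere, and
\[ \mu(g,x)=I(\delta_x)(g). \]
By (a), $\mu(g,x)=0$ unless $g_p$ is $G$-conjugate to $x_p$, which gives the
separation condition. By (b), $|C_L(x)|$ divides $\mu(g,x)$. It remains to show
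that $|C_G(g)|$ divides $\mu(g,x)$ when $g_p$ is conjugate to $x_p$.

If $x\in P$, then $|C_G(g)|$ divides $|C_G(x)|$, whose $p$-part $|C_P(x)|$
divides $|C_L(x)|$, and we are done. Otherwise we may assume that $x=rt$ with
$r\in R$ and $1\ne t\in E$, by Lemma 2 (i). Then $C_L(x)=C_R(r)\times E$, and
$x$ is the only element of its class in $rE$. Hence
$(\delta_x)_i(r)=|C_R(r)|\,\overline{\zeta_i(t)}$. As $\sum_i\zeta_i(t)=0$,
equation (\ref{values}) gives
\[ \mu(g,x)=|C_R(r)|\sum_{i=1}^e\overline{\zeta_i(t)}\,(\chi_i(g)-1). \]
By Proposition 2, this is divisible by $|C_R(r)|\,|C_{\tG}(g)|$. Finally, the
image of $g$ in $G/\tG\cong R$ is conjugate to $r$, so $C_G(g)/C_{\tG}(g)$
embeds in $C_R(r)$. Thus $|C_G(g)|$ divides $\mu(g,x)$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
If $\tP=1$, then each of $G$, $N_G(\tP)$, $N_G(P)$ has a normal $p'$-subgroup
with quotient $P$, and inflation gives the result. Let $\tP\ne1$. By
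Lemma 1 (ii), $L$ is a quotient of $N_G(\tP)$ and of $N_G(P)$ by normal
$p'$-subgroups. So $b(N_G(\tP))$ and $b(N_G(P))$ are perfectly isometric to
$b(L)$. By Theorem 2, so is $b(G)$.
\end{proof}

\end{document}
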